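# A direct proof of the second variation formula for Perelman's entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cao–Hamilton–Ilmanen formulas for the second variation of Perelman's entropies $\lambda$ and $\nu$. An exact identity relative to the background metric reduces both formulas to completing a square. A convexity argument shows that the second derivatives exist, without any existence or compactness theory for entropy minimizers. The proof covers all compact shrinkers. An appendix uses the same setup to prove the density identity $\Theta=e^\nu$ of the same authors.

## 1. The theorem

Let $M^n$ be closed and connected. For functions $p$ with $\int e^{-p}dV_g=1$, set $\mathcal F(g,p)=\int (R+|\nabla p|^2)e^{-p}dV_g$. Perelman's entropies [Pe] are
$$
\lambda(g)=\inf_p\mathcal F(g,p),\qquad
\nu(g)=\inf_{p,\ \sigma>0}\Big\{\sigma\mathcal F(g,p)+\int p\,e^{-p}dV_g-\frac n2\log(4\pi\sigma)-n\Big\}.
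$$
The expression in braces is Perelman's $\mathcal W(g,\,p-\frac n2\log(4\pi\sigma),\,\sigma)$.

Suppose that
$$Rc+\nabla^2f=\kappa g,$$
where either $\kappa=0$ and $f=0$, or $\kappa=1/(2\tau)>0$. Let $dm=Z^{-1}e^{-f}dV_g$ be the associated probability measure. **Integrals with no measure displayed are taken against $m$.** We use the notation
$$
\operatorname{div}_f=e^f\operatorname{div}e^{-f},\qquad \Delta_f=\operatorname{div}_f\nabla,\qquad \operatorname{div}^*\omega=-\tfrac12L_{\omega^\#}g,\qquad Rm(h)_{ik}=R_{ijkl}h_{jl},
$$
with the sign fixed by $Rm(g)=Rc$. For a smooth symmetric 2-tensor $h$, put $g_s=g+sh$ and
$$
D=\operatorname{div}_f\operatorname{div}_fh,\qquad
Q=\int\Big(-\tfrac12|\nabla h|^2+|\operatorname{div}_fh|^2+\langle Rm(h),h\rangle\Big).
$$
If $\Delta_fu=-\mu u$ with $u$ nonconstant, Bochner's formula gives
$$(\mu-\kappa)\int|\nabla u|^2=\int|\nabla^2u|^2>0,\qquad\text{so }\mu>\kappa.\tag{1}$$
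Hence there is a unique $v_h$ with $\Delta_fv_h+\kappa v_h=D$ and $\int v_h=0$. Define
$$Lh=\tfrac12\Delta_fh+\operatorname{div}^*\operatorname{div}_fh+\tfrac12\nabla^2v_h+Rm(h).$$

**Theorem 1.**

(a) *If $g$ is Ricci flat, then $\lambda(g_s)$ is smooth near $s=0$, and*
$$\frac{d^2}{ds^2}\Big|_{0}\lambda(g_s)=Q-\frac12\int|\nabla v_h|^2=\int\langle Lh,h\rangle .$$

(b) *If $Rc+\nabla^2f=g/(2\tau)$, then $\nu(g_s)$ is smooth near $s=0$, and*
$$
\frac{d^2}{ds^2}\Big|_{0}\nu(g_s)=\tau Q+\tau\int\Big(-\frac12|\nabla v_h|^2+\frac{v_h^2}{4\tau}\Big)-\tau\frac{\big(\int\langle Rc,h\rangle\big)^2}{\int R}=\tau\int\langle Nh,h\rangle,
$$
*where $Nh=Lh-Rc\,\int\langle Rc,h\rangle\big/\int R$.*

In each part, the second equality is an integration by parts.

For a positive Einstein metric we have $dm=dV/\operatorname{vol}(g)$. The term involving $Rc$ in the second variation becomes $-\frac1{2n}(\int\operatorname{tr}h)^2$, and $Nh=Lh-\frac{g}{2n\tau}\int\operatorname{tr}h$. This is the main formula of Cao, Hamilton and Ilmanen [CHI, Theorem 2.1]. Part (a) is [CHI, Theorem 1.1], where the volume is normalized to 1.

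### Previous proofs

The formulas were announced without proof in [CHI]. The standard proof of (b) is due to Cao and Zhu [CZ]. Hall and Murphy [HM] gave a parallel derivation that leaves the coefficient of $Rc$ undetermined. Both differentiate Perelman's first variation formula. This requires the linearizations of $Rc$, $R$, $\nabla^2f$ and $\Delta f$, and of the Euler–Lagrange equations for the minimizing pair $(f,\tau)$.

Both derivations assume that the minimizing pair is differentiable in $s$. This was proved by Kröncke [Kr, Lemma 4.1], following Sun and Wang [SW]; he obtains analytic dependence on the metric. Besides the implicit function theorem, his proof uses the existence theorem for minimizers, their uniqueness at a shrinker, a priori bounds on the scale, an $L^p$ bootstrap and a compactness argument.

Haslhofer [Ha] derived (a) from a resolvent expansion.

### What is new

The statement is known, and the contribution is its proof, which is simpler in both of its halves.

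* **The calculation (§§2–3).** One exact identity replaces the first variation formula and all the linearizations. It gives (a) and (b) together. No Euler–Lagrange equation is differentiated to find $\dot f$ or $\dot\tau$, no gauge is fixed, and $h$ is not decomposed.
* **Differentiability (§4).** We check directly that the critical point given by the implicit function theorem is the global minimizer. Local convexity and a heat flow inequality replace all five further ingredients listed above.

Apart from textbook analysis, we use only two elementary facts about compact shrinkers: $R>0$ [Iv, Proposition 1], and Hamilton's identity that $R+|\nabla f|^2-f/\tau$ is constant.

Several ideas are borrowed. Treating the metric and the measure as independent variables is due to Perelman, and Pali [Pa] computed the Hessian of $\mathcal W$ at fixed scale in these variables. Lemma 2 is a weighted form of Einstein's first-order "$\Gamma\Gamma$" Lagrangian; see [Ro] and [HHZ] for flat-background relatives. Lemma 4 is the computation of Bakry and Émery (see [BGL]), and can be viewed as Perelman's monotonicity on a self-similar flow.

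### Normalization

Both sides of (b) are invariant under $(g,h,\tau)\mapsto(cg,ch,c\tau)$. We therefore take $\tau=1$, so that $\kappa\in\{0,\frac12\}$. We also add a constant to $f$ so that $\int f=0$. **In the Einstein case treated in [CHI], read $f=0$ throughout.**

On a shrinker, Hamilton's identity and $R+\Delta f=n/2$ show that $\Delta_ff+f$ is constant. Its integral is zero, so
$$\Delta_ff=-f,\qquad \int f^2=\int|\nabla f|^2=\int\Delta f=\frac n2-\int R.\tag{2}$$

## 2. An exact formula

Let $\hat g$ be any metric. Write $a^{ij}$ for its inverse, $A=\hat\nabla-\nabla$ for the difference of the Levi-Civita connections, and $\varphi=\log(dV_{\hat g}/dV_g)$. We parametrize the competitors $p$ by functions $w>0$ with $\int w^2=1$, setting
$$e^{-p}dV_{\hat g}=w^2dm,\qquad\text{that is,}\qquad p=f+\varphi-\log w^2+\log Z.$$

**Lemma 2.** *We have*
$$\mathcal F(\hat g,p)=\int\big(4a^{ij}w_iw_j+Vw^2\big),\qquad
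V=a^{ij}\big(\kappa g_{ij}+A^k_{il}A^l_{jk}\big)-\operatorname{div}_f\operatorname{div}_fa .$$

*Proof.* Put $\psi=f+\varphi$ and $\rho=w^2$. Recall that $A^k_{ki}=\varphi_i$ and
$$\hat R_{ij}=R_{ij}+\nabla_kA^k_{ij}-\nabla_iA^k_{kj}+A^k_{kl}A^l_{ij}-A^k_{il}A^l_{jk}.$$
Adding $\hat\nabla_i\hat\nabla_j\psi=\nabla_i\nabla_j\psi-A^l_{ij}\psi_l$ cancels the terms containing $\varphi$:
$$\hat R_{ij}+\hat\nabla_i\hat\nabla_j\psi=\kappa g_{ij}+(\nabla_k-f_k)A^k_{ij}-A^k_{il}A^l_{jk}.\tag{3}$$
Now $dp=d\psi-d\rho/\rho$ and $dm=Z^{-1}e^{-\psi}dV_{\hat g}$. Expanding $|dp|^2_{\hat g}$ and integrating by parts once gives
$$\mathcal F(\hat g,p)=\int a^{ij}\Big[4w_iw_j+\rho\,(\hat R_{ij}+\hat\nabla_i\hat\nabla_j\psi)-\psi_i\rho_j\Big].\tag{4}$$
The equation $\hat\nabla a=0$ reads $\nabla_ka^{ij}=-A^i_{kl}a^{lj}-A^j_{kl}a^{il}$. It implies
$$\int\rho\,a^{ij}(\nabla_k-f_k)A^k_{ij}=\int\big(2\rho\,a^{ij}A^k_{il}A^l_{jk}-\rho_k\,a^{ij}A^k_{ij}\big)$$
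and
$$(\operatorname{div}_fa)^k=-a^{ij}A^k_{ij}-a^{ik}\psi_i .$$
Substitute (3) into (4) and use these two identities. The terms containing $d\rho$ sum to $\int\rho_k(\operatorname{div}_fa)^k=-\int\rho\operatorname{div}_f\operatorname{div}_fa$, and the lemma follows. ∎

Take $\hat g=g_s$. Write $V_s$ and $\varphi_s$ for the corresponding functions, and $E_s(w)$ for the quadratic form in Lemma 2. Then $V_0=n\kappa-f$, and
$$\lambda(g_s)=\inf_{\int w^2=1}E_s(w).$$

On a shrinker, $E_0(w)\ge(\min R)\int w^2$ by the definition of $\mathcal F$. Also $E_0(w)\ge\int(4|\nabla w|^2-Cw^2)$. Hence $E_0(w)\geq c\|w\|^2_{H^1}$, and so
$$|E_s-E_0|\le C|s|\,E_0.\tag{5}$$
In particular $E_s>0$ for small $s$. The best scale in the definition of $\nu$ is then $\sigma=n/(2E_s(w))$, which gives
$$\nu(g_s)=\log\frac{Z}{(4\pi e)^{n/2}}+\inf_{\int w^2=1}\Phi_s(w),\tag{6}$$
where
$$\Phi_s(w)=\frac n2\log\frac{2E_s(w)}n+\int\big(f+\varphi_s-\log w^2\big)w^2 .$$

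## 3. Completing the square

### The potential to second order

We have
$$a=g^{-1}-sh+s^2h^2+O(s^3),\qquad \varphi_s=\tfrac s2\operatorname{tr}h-\tfrac{s^2}4|h|^2+O(s^3),\qquad A=sB+O(s^2),$$
where
$$B^k_{il}=\tfrac12\nabla_ih_{kl}+\tfrac12(\nabla_lh_{ik}-\nabla_kh_{il}).$$
The first summand is symmetric in $k,l$ and the second is skew. Therefore
$$B^k_{il}B^l_{ik}=-\tfrac14|\nabla h|^2+\tfrac12\nabla_lh_{ik}\nabla_kh_{il}.$$
The Ricci identity and the soliton equation give
$$(\nabla_l-f_l)\nabla_kh_{il}=\nabla_k(\operatorname{div}_fh)_i+\kappa h_{ik}-Rm(h)_{ik}.$$
Integrating by parts, we obtain $\int B^k_{il}B^l_{ik}=\frac12Q-\frac\kappa2\int|h|^2$.

Set $U_s=V_s-V_0+2\kappa\varphi_s$. By Lemma 2,
$$U_s=sD+s^2\Big(\frac\kappa2|h|^2+B^k_{il}B^l_{ik}-\operatorname{div}_f\operatorname{div}_f(h^2)\Big)+O(s^3).$$
Let $w_s=1+\frac s4v+O(s^2)$ be any smooth curve in $C^{2,\alpha}$ with $\int w_s^2=1$. Then $\int v=0$, and every $v\in C^{2,\alpha}$ of mean zero occurs. Since $\int D=0$,
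$$\int\big(4|\nabla w_s|_{g_s}^2+U_sw_s^2\big)=\frac{s^2}2\Big[Q+\int\big(\tfrac12|\nabla v|^2+Dv\big)\Big]+O(s^3).\tag{7}$$

The following fact is proved in §4.

**Proposition 3.** *For small $s$, the infimum of $E_s$ in case (a), and of $\Phi_s$ in case (b), is attained along one such smooth curve $w_s$.*

So the entropy is smooth in $s$. Comparing the minimizing curve with all the others shows that the $s^2$-coefficient of the entropy is the minimum over $v$ of the $s^2$-coefficients along these curves.

### Proof of (a)

Here $U_s=V_s$, so (7) is the expansion of $E_s(w_s)$. The bracket is least when $\Delta v=D$, and its value there is $Q-\frac12\int|\nabla v_h|^2$. ∎

### Proof of (b)

Put $X=E_s(w_s)-\frac n2$. Then
$$X=-\frac s2\int(\operatorname{tr}h+fv)+O(s^2),\qquad \int w_s^2\log w_s^2=\frac{s^2}8\int v^2+O(s^3).$$
Also $\frac n2\log(1+\frac{2X}n)=X-\frac{X^2}n+O(s^3)$, and $X+\int(f+\varphi_s)w_s^2$ is the left side of (7). Hence
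$$\Phi_s(w_s)=\frac{s^2}2\Big[Q+\int\big(\tfrac12|\nabla v|^2-\tfrac14v^2+Dv\big)-\frac1{2n}\Big(\int(\operatorname{tr}h+fv)\Big)^2\Big]+O(s^3).\tag{8}$$
With $v=v_h+z$, the first integral equals
$$\int\big(-\tfrac12|\nabla v_h|^2+\tfrac14v_h^2\big)+\int\big(\tfrac12|\nabla z|^2-\tfrac14z^2\big).$$
If $f=0$, then by (1) the minimum is at $z=0$. **This is the Cao–Hamilton–Ilmanen formula.**

For general $f$, put $P=\int\langle Rc,h\rangle$ and $\bar R=\int R$. By (2) and the equation for $v_h$,
$$\int fv_h=-2\int fD=-2\int\langle\nabla^2f,h\rangle=2P-\int\operatorname{tr}h.$$
It remains to minimize $\int(\frac12|\nabla z|^2-\frac14z^2)-\frac1{2n}(2P+\int fz)^2$. Since $f$ is an eigenfunction, (1) shows that a component of $z$ orthogonal to $f$ only increases this quantity. For $z=2\beta f$, formula (2) shows that it equals
$$-\frac{P^2}{\bar R}+\frac{2\bar R}{n}\Big(\beta-\frac P{\bar R}\Big)^2\int f^2 .$$
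The minimum is $-P^2/\bar R$, as claimed. ∎

## 4. Proof of Proposition 3

We treat the shrinker case first.

**Lemma 4.** *If $\rho_t>0$ solves $\partial_t\rho=\Delta_f\rho$ with $\int\rho=1$, then $\Phi_0(\sqrt{\rho_t})$ is nonincreasing.*

*Proof.* Put $u=\log\rho$, and set
$$H=\int\rho u,\qquad I=\int\rho|\nabla u|^2,\qquad J=\int\rho f,\qquad X=I-J.$$
Then $E_0(\sqrt\rho)=\frac n2+X>0$ and $\Phi_0(\sqrt\rho)=\frac n2\log(1+\frac{2X}n)+J-H$. Bochner's formula gives
$$(\partial_t-\Delta_f)(\rho|\nabla u|^2)=-2\rho|\nabla^2u|^2-\rho|\nabla u|^2.$$
Using this, (2) and integration by parts, we get
$$H'=-I,\qquad J'=-J,\qquad I'=-I-2\int\rho|\nabla^2u|^2,\qquad \int\rho\,\Delta u=-X.\tag{9}$$
By Cauchy–Schwarz, $\int\rho|\nabla^2u|^2\ge X^2/n$. Thus $X'\le-X(1+2X/n)$, and
$$\frac d{dt}\Phi_0(\sqrt\rho)=\frac{X'}{1+2X/n}+X\le0.\qquad∎$$

Extend $\Phi_s$ to be invariant under $w\mapsto cw$. Writing $\|w\|^2=\int w^2$ and $S(w)=\int w^2\log w^2$, we have
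$$\Phi_s(w)=\frac n2\log\frac{2E_s(w)}{n\|w\|^2}+\frac{\int(f+\varphi_s)w^2-S(w)}{\|w\|^2}+\log\|w\|^2.\tag{10}$$
By homogeneity and density, we may minimize over the convex set
$$\mathcal A=\Big\{w\in C^{2,\alpha}:\ w>0,\ \int w=1\Big\}.$$
Let $\mathcal K=\{w\in\mathcal A:\|w-1\|_{H^1}\le\delta\}$, which is also convex.

Formula (8) with $h=0$ shows that $\Phi_0(1)=0$ and $d\Phi_0(1)=0$. It also gives, for $\int z=0$,
$$d^2\Phi_0(1)(z,z)=\int\big(8|\nabla z|^2-4z^2\big)-\frac8n\Big(\int fz\Big)^2\ \ge\ c\|z\|^2_{H^1}.\tag{11}$$
To see the inequality, diagonalize the form in an orthonormal eigenbasis of $-\Delta_f$, chosen to contain $f/\|f\|$ if $f\neq0$. The entry on $f/\|f\|$ is $8\bar R/n>0$ by (2). The other entries are $8\mu-4>0$ by (1).

**Step 1. For small $\delta$ and $s$, the function $\Phi_s$ is uniformly convex on $\mathcal K$.**

Choose $r\in(2,3]$ with $H^1\subset L^r$. For all real $w>0$,
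$$|w\log w|^2\le C\big(|w-1|^2+|w-1|^r\big),\qquad \log w\le C|w-1|^{r-2}.$$
Let $s\to0$ and $w\to1$ in $H^1$. By the first inequality, $w\log w\to0$ in $L^2$. Hence $S(w)\to S(1)$, and $dS(w)=4w\log w+2w$ tends to $dS(1)$ in $L^2$. By the second inequality and Hölder's inequality,
$$d^2S(w)(z,z)=\int(6+4\log w)z^2\le d^2S(1)(z,z)+C\|w-1\|_{L^r}^{r-2}\|z\|_{L^r}^2 .$$
This one-sided bound is enough, because $S$ has a negative coefficient in (10). The other ingredients of (10) are bounded quadratic forms on $H^1$ that are norm-continuous in $s$. The chain rule therefore gives
$$d^2\Phi_s(w)(z,z)\ge d^2\Phi_0(1)(z,z)-o(1)\|z\|^2_{H^1},$$
and (11) proves the claim. Fix such a $\delta$. In particular, for some $c'>0$,
$$\Phi_0(w)\ge c'\|w-1\|^2_{H^1}\quad\text{on }\mathcal K.\tag{12}$$

**Step 2. There is a smooth curve of minimizers in $\mathcal K$.**

The mean-zero part of the $L^2$-gradient of $\Phi_s$ at $w\in\mathcal A$ is a smooth $C^{\alpha}$-valued function of $(s,w)$. It vanishes at $(0,1)$, where its derivative in $w$ is
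$$z\mapsto-8\Delta_fz-4z-\tfrac8nf\textstyle\int fz.$$
By (11) and Schauder theory, this is an isomorphism between the mean-zero subspaces of $C^{2,\alpha}$ and $C^\alpha$. The implicit function theorem gives a smooth curve of critical points $y_s\in\mathcal K$ with $y_0=1$. By Step 1, $y_s$ minimizes $\Phi_s$ on $\mathcal K$.

**Step 3. Nothing outside $\mathcal K$ does better.**

Given $w\in\mathcal A\setminus\mathcal K$, run the flow of Lemma 4 from $\rho_0=w^2/\|w\|^2$. The path $\sqrt{\rho_t}/\int\sqrt{\rho_t}$ starts at $w$, is continuous in $H^1$, and converges to $1$. It therefore meets the sphere $\|\cdot-1\|_{H^1}=\delta$. Lemma 4 and (12) give $\Phi_0(w)\ge c'\delta^2$.

By (5), $|\Phi_s-\Phi_0|\le C|s|$ on all of $\mathcal A$. So for small $s$, independently of $w$,
$$\Phi_s(w)\ge c'\delta^2-C|s|>C|s|\ge\Phi_s(1)\ge\Phi_s(y_s).$$
Thus $w_s=y_s/\|y_s\|$ is the required curve.

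**The Ricci flat case.** Apply the implicit function theorem as in Step 2 to $E_s(w)/\|w\|^2$. The linearization is now $-8\Delta$. The resulting critical points are positive eigenfunctions of the Schrödinger operator with quadratic form $E_s$, and a positive eigenfunction is a ground state. ∎

This completes the proof of Theorem 1.

## Appendix. The density identity

We now prove the remaining theorem of [CHI], their Theorem 3.4. Nothing above depends on this appendix.

Let $(M,g)$ be a complete connected shrinker, possibly noncompact, with
$$Rc+\nabla^2F=g/2,\qquad R+|\nabla F|^2=F.$$
Its Ricci flow at time $-\tau$ is $\tau\chi_\tau^*g$, where $\partial_\tau\chi_\tau=-\tau^{-1}\nabla F\circ\chi_\tau$ and $\chi_1=\mathrm{id}$. Label the spacetime point $(z,-\tau)$ by $(x,\tau)$, where $x=\chi_\tau(z)$. In these labels the metric is $\tau g$ and the potential is $F(x)$.

Let $\ell_{y,\varepsilon}$ be the reduced distance based at $(y,\varepsilon)$. Write the minimal conjugate heat kernel based there as $(4\pi(\tau-\varepsilon))^{-n/2}e^{-f_{y,\varepsilon}}$. The base point *tends to the vertex* if $\varepsilon\to0$ and $\sqrt\varepsilon\,d_g(y,o)\to0$ for a fixed $o\in M$. In the conical setting of [CHI], base points on the time-zero cone are treated as limits of earlier base points, and are covered by a diagonal argument.

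**Theorem 5.** *As the base point tends to the vertex, $\ell_{y,\varepsilon}\to F$ and $f_{y,\varepsilon}\to F+\nu(g)$ locally uniformly. The reduced volume based at the vertex is therefore $\Theta=(4\pi)^{-n/2}\int e^{-F}dV_g$ at all times, and $\Theta=e^{\nu(g)}$.*

No curvature hypothesis is needed. We claim no novelty for the statement. The entropy of a complete shrinker was computed by Carrillo and Ni [CN] at the soliton scale, and by Li and Wang [LW] over all scales. For reduced distances and heat kernels in this setting, see [En], [Yo], [BB] and [WW].

We use three standard facts.

* $R\ge0$ [Ch]. Hence $q=2\sqrt F$ is 1-Lipschitz.
* $q\ge d(x,\cdot)-c_x$, with $c_x\geq0$ locally bounded in $x$, and volume growth is at most Euclidean [CZh]. Hence $m$ has finite moments of all orders.
* The semigroup $P_t=e^{t\Delta_F}$ is Markov, preserves $m$, and satisfies $\operatorname{Lip}(P_t\zeta)\le e^{-t/2}\operatorname{Lip}\zeta$ [BGL, §3.2].

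*Proof.* **Entropy.** Put $f=F-n/2$. Then (2) holds, and the constant in (6) is $\log\Theta$. As usual, $\nu$ is defined using $w\in C_c^\infty$, and (6) at $s=0$ remains valid for such $w$. We must show that $\inf\Phi_0=0$.

Let $\eta_k=\eta(F/k)$, where $\eta$ is a nonincreasing cutoff equal to $1$ near $0$. Since $\Delta_fF=n/2-F$ and $|\nabla F|^2\le F$, the functions $|\nabla\eta_k|$ and $\Delta_f\eta_k$ tend to $0$ pointwise and boundedly. In particular $\Phi_0(\eta_k/\|\eta_k\|)\to0$.

Conversely, let $w\in C_c^\infty$ with $\int w^2=1$, and put $\rho_t=P_t\frac{w^2+\delta}{1+\delta}$ for $\delta>0$. Then $\rho_t$ and $1/\rho_t$ are uniformly bounded, and $|\nabla\rho_t|\le Ce^{-t/2}$. Insert $\eta_k$ in the integrations by parts that give Lemma 2 (with $\hat g=g$) and (9), integrating the evolution equations in $t$. Let $k\to\infty$, using monotone convergence for the term $\rho|\nabla^2u|^2$ and dominated convergence for the others. This shows that Lemma 4 holds for $\rho_t$.

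As $t\to\infty$, $\rho_t\to1$ pointwise and $I\to0$. Hence $\Phi_0(\sqrt{\rho_0})\ge0$. Letting $\delta\to0$ gives $\Phi_0(w)\ge0$. Thus $\nu(g)=\log\Theta$.

**Heat kernel.** The function $u_*=(4\pi\tau)^{-n/2}e^{-F}/\Theta$ solves the conjugate heat equation, and $u_*dV_{\tau g}=dm$. A function $\rho u_*$ solves that equation exactly when $\tau\partial_\tau\rho=\Delta_f\rho$ in our labels. So for the kernel based at $(y,\varepsilon)$, the measure $\rho\,dm$ is the transition probability of $P_t$ from $y$, with $t=\log(\tau/\varepsilon)$.

For bounded 1-Lipschitz $\zeta$,
$$\Big|P_t\zeta(y)-\int\zeta\Big|=\Big|\int\big(P_t\zeta(y)-P_t\zeta\big)\Big|\le\sqrt{\varepsilon/\tau}\int d(y,\cdot)\longrightarrow0 .$$
Thus $\rho\to1$ weakly at each $\tau$. These are nonnegative solutions of unit mass of a fixed parabolic equation, so interior estimates give locally smooth convergence. Hence $f_{y,\varepsilon}\to F+\log\Theta$.

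**Reduced distance.** In our labels, the $\mathcal L$-length of a path $\gamma$ from $(y,\varepsilon)$ to $(x,T)$ is
$$\int_\varepsilon^T\sqrt{\tau-\varepsilon}\,\Big(\tau\Big|\gamma'+\frac{\nabla F}\tau\Big|^2+\frac R\tau\Big)d\tau=\int_\varepsilon^T\sqrt{\tau-\varepsilon}\,\Big(\tau|\gamma'|^2+2(F\circ\gamma)'+\frac F\tau\Big)d\tau .$$
Integrate the middle term by parts, substitute $\tau=\varepsilon/\cos^2\theta$, and divide by $2\sqrt{T-\varepsilon}$. Defining $\omega\in(0,\pi/2)$ by $\cot\omega=\sqrt{\varepsilon/(T-\varepsilon)}$, we obtain
$$\ell_{y,\varepsilon}(x,T)=F(x)+\frac{\cot\omega}4\,\inf_\gamma\int_0^\omega\Big(\Big|\frac{d\gamma}{d\theta}\Big|^2-q(\gamma)^2\Big)d\theta .$$
Among real functions $b(\theta)$ with endpoint values $b_0,b_1$, Wirtinger's inequality shows that $\int_0^\omega(\dot b^2-b^2)\,d\theta$ is minimized by the solution of $\ddot b+b=0$. The minimum is
$$\frac{(b_0^2+b_1^2)\cos\omega-2b_0b_1}{\sin\omega}.$$

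For a lower bound on $\ell_{y,\varepsilon}$, apply this to $b=q\circ\gamma$. For an upper bound, let $d=d(x,y)$ and follow a minimizing geodesic with $d(\gamma(\theta),x)=b(\theta)=d\sin(\omega-\theta)/\sin\omega$. Along it, $q^2\ge b^2-2c_xb$. The two bounds are
$$-\frac{\cot\omega}{2\sin\omega}\,q(x)q(y)\ \le\ \ell_{y,\varepsilon}(x,T)-F(x)\ \le\ \frac{d^2\cot^2\omega+\pi c_x\,d\cot\omega}4 .$$
As the base point tends to the vertex, $(1+d)\cot\omega\to0$. Since $q(y)\le q(x)+d$, both bounds tend to $0$, locally uniformly in $(x,T)$. ∎
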